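# Measurement of time-varying Multiple-Input Multiple-Output channels at the critical spread

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time-varying channel with several inputs can be identified if the spreading supports of the subchannels leading to each receiver have total area less than one, and cannot be identified if this area exceeds one. We settle the remaining case, total area exactly one, for convex polygonal supports that are common to all receivers. Such a channel is identifiable if and only if the Minkowski sum of its supports is centrally symmetric. Equivalently, the supports can be cut into polygons and reassembled by translations into the unit square. In particular, every centrally symmetric convex polygon of area one is an identifiable spreading support. The identifiers are weighted delta trains, in general not periodic.

## 1. Introduction

A receiver learns a time-varying channel from the response to a pilot signal. Whether this is possible depends on the spreading support, the set of delays and Doppler shifts that the channel may apply. Kailath [7] and Bello [2] argued that the deciding quantity is the area of this set, with threshold one. Kozek and Pfander [8] proved this for rectangles. Pfander and Walnut [17] showed that a Jordan domain of area less than one is identifiable and one of area greater than one is not. Pfander [16] extended the criterion to Multiple-Input Multiple-Output (MIMO) channels, where the areas are summed over the subchannels leading to one receiving antenna.

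The theorems in [16, 17] leave open the case of area exactly one. Here the channel has as many degrees of freedom as its output, so the support cannot be enlarged to a simpler set. The published positive results rest on periodicity. They cover fundamental domains of lattices [8], and sets whose translates along a suitable lattice cover the plane exactly $L$ times [18]. By Bolle's theorem [3], a generic centrally symmetric octagon is already outside this class.

In this paper we determine what happens at area one for convex polygonal supports and any number of inputs. The answer is given by the invariants of Hadwiger and Glur [6]: in every direction, the edges facing one way must have the same total length as the edges facing the other way. No arithmetic condition is involved, and an edge of one subchannel may be compensated by edges of the others.

The closest earlier work concerns Riesz bases of exponentials. These exist on centrally symmetric convex polygons, by Debernardi and Lev [4], following Lyubarskii and Rashkovskii [13]. They do not exist on convex polygons having an edge without a parallel partner, by Ortega-Cerdà [15] and Wan [19]. The constructions for exponentials do not transfer directly to channels. Sampling points can be chosen freely, whereas each pulse of a pilot produces an echo, the echoes overlap, and at area one no output time can be spared to separate them.

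Our construction borrows three ideas: division by sine functions [4], folding of spectra [9], and the dominant monomials used for finite Gabor matrices [10, 14]. Our proof of necessity examines what crosses the boundary under a small translation, as is done for exponentials in [15, 19]. It compares opposite edges by traces of projections, as is done for exponentials in [20].

Section 2 fixes notation and collects tools. The main result is Theorem 3.2. Its two parts are proved in Sections 4 and 5, and the pilot signal is written down in the Appendix.

## 2. Preliminaries and Notation

Let $\pi(t,\nu)f(x)=e^{2\pi i\nu x}f(x-t)$. A Hilbert–Schmidt operator on $L^2(\mathbb R)$ has the form
$$H=\iint\eta(t,\nu)\,\pi(t,\nu)\,d\nu\,dt,\qquad Hf(x)=\int h(x,t)f(x-t)\,dt,$$
where $h(x,t)=\int\eta(t,\nu)e^{2\pi i\nu x}d\nu$ and $\|H\|_{HS}=\|\eta\|_{L^2}=\|h\|_{L^2}$. The *spreading function* $\eta$ differs from the one in [16] by a unimodular factor.

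For $\mathbf S=(S_1,\dots,S_N)$, let $\mathcal H_{\mathbf S}$ be the space of all $\mathbf H=(H_1,\dots,H_N)$ with $\operatorname{supp}\eta_n\subseteq S_n$. Put $\Phi_{\mathbf f}\mathbf H=\sum_nH_nf_n$.

Lebesgue measure is denoted by $\mu$, the fractional part by $\{\cdot\}$, and the positive part by $(\cdot)^+$. The space $PW(I)$ consists of the $L^2$ functions with Fourier transform supported in $I$.

A *polygonal set* is a finite union of convex polygons with nonempty interior. A finite family of polygonal sets is *balanced* if, for every unit vector $e$, the edges with outer normal $e$ have the same total length as those with outer normal $-e$. It suffices to check this for non-vertical edges, since the normals, weighted by length, sum to zero.

A family of convex polygons is balanced exactly when its Minkowski sum is centrally symmetric. By [6], a family is balanced exactly when it can be cut into polygons and reassembled by translations into a square.

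A *band* is a set $\{(t,\nu):t\in I,\ \alpha(t)\le\nu<\beta(t)\}$, where $I$ is an interval and $\alpha,\beta$ are continuous and piecewise affine with $\alpha<\beta$ inside $I$. We call $I$ its *base*, $|I|$ its *width* and $\beta-\alpha$ its *height*. A band is a *trapezoid* if $\alpha$ and $\beta$ are affine.

A *stack* is a sequence of trapezoids of equal width in which the upper edge of each is parallel to the lower edge of the next, cyclically. Translates of its members fit together into a parallelogram with two vertical sides. The width and height of the stack are those of this parallelogram.

**Lemma 2.1.** *A balanced family of $k$ trapezoids can be cut along vertical lines into pieces that form at most $k$ stacks, each with at most $k$ members.*

*Proof.* Regard each trapezoid as a directed edge from its lower slope to its upper slope, weighted by its width. Balance says that these weights form a circulation. Choose a simple directed cycle and subtract its least weight from all its edges. This produces a stack, removes an edge, and leaves a circulation. Repeat. ∎

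Call a separated set $Z\subset\mathbb R$ *admissible* if it is a finite disjoint union of arithmetic progressions and of sets
$$\{pP+x_1+\Delta_p:p\in\mathbb Z\}\cup\{pP+x_2-\Delta_p:p\in\mathbb Z\},\qquad \sup_p|\Delta_p|<\infty.\tag{1}$$

**Lemma 2.2.** *Let $Z$ be admissible, with density $d$. There is an entire function $\sigma$, bounded on $\mathbb R$ and bounded away from zero at any fixed positive distance from $Z$, with the following properties for $\beta-\alpha\ge d$.*

1. *The restriction map $PW[\alpha,\beta]\to\ell^2(Z)$ has a bounded right inverse.*
2. *The map $g\mapsto\sigma g$ is an isomorphism of $PW[\alpha+d/2,\beta-d/2]$ onto the kernel of the restriction map.*

*The bounds are uniform for $\alpha,\beta$ in a bounded set.*

*Proof.* For an arithmetic progression take a sine. For the set (1) take
$$\sin\frac{\pi(z-x_1)}P\,\sin\frac{\pi(z-x_2)}P\,\prod_p\Big(1+\frac{\Delta_p(x_2-x_1)-\Delta_p^2}{(z-pP-x_1)(z-pP-x_2)}\Big).$$
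The infinite product is bounded away from its poles and tends to $1$ uniformly as $|\operatorname{Im}z|\to\infty$. Let $\sigma$ be the product of these functions, with $\sigma=1$ if $Z$ is empty. It has exponential type, has zero set $Z$, and satisfies $|\sigma(z)|\asymp e^{\pi d|\operatorname{Im}z|}$ for large $|\operatorname{Im}z|$.

Thus $\sigma$ is a function of sine type with separated zeros, which gives the bounds on $\mathbb R$. By the Levin–Golovin theorem [11, Lectures 22–23], restriction to $Z$ is an isomorphism on $PW[\alpha,\alpha+d]$. This proves 1. Statement 2 follows from the Paley–Wiener theorem, on comparing $L^2$ norms along a horizontal line where $|\sigma|\asymp1$. ∎

We also use Avdonin's theorem [1], with the uniform bounds of [12].

**Theorem 2.3.** *Let $b,c,C>0$ and $m\in\mathbb N$. Suppose that the real numbers $\xi_i=\xi_*+i/b+\delta_i$, $i\in\mathbb Z$, satisfy*
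$$|\xi_i-\xi_j|\ge c\quad(i\ne j),\qquad|\delta_i|\le C,\qquad\Big|\frac1m\sum_{km\le i<(k+1)m}\delta_i\Big|\le\frac1{8b}\quad(k\in\mathbb Z).$$
*If $|I|=b$, then $g\mapsto(g(\xi_i))$ is an isomorphism of $PW(I)$ onto $\ell^2(\mathbb Z)$, with bounds depending only on $b,c,C,m$.*

## 3. Statement of Results

An operator whose spreading function is smooth and compactly supported maps $\mathcal S'(\mathbb R)$ into $\mathcal S(\mathbb R)$. For polygonal sets $S_n$, such operators are dense in $\mathcal H_{\mathbf S}$.

**Definition 3.1.** The class $\mathcal H_{\mathbf S}$ is *identifiable* if there are $\mathbf f\in\mathcal S'(\mathbb R)^N$ and $A,B>0$ such that
$$A\|\mathbf H\|_{HS}\le\|\Phi_{\mathbf f}\mathbf H\|_{L^2}\le B\|\mathbf H\|_{HS}$$
on this dense subspace. The map $\Phi_{\mathbf f}$ is then extended by continuity.

**Theorem 3.2.** *Let $S_1,\dots,S_N$ be polygonal sets with $\sum_n\mu(S_n)=1$.*

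1. *If the $S_n$ are convex and the family is balanced, then $\mathcal H_{\mathbf S}$ is identifiable. More precisely, there are delta trains $f_1,\dots,f_N$, with bounded weights and a bounded number of points in each unit interval, for which $\Phi_{\mathbf f}$ is an isomorphism of $\mathcal H_{\mathbf S}$ onto $L^2(\mathbb R)$.*
2. *If the family is not balanced, then $\mathcal H_{\mathbf S}$ is not identifiable.*

A signal identifies a MIMO class if and only if it identifies the class of each receiver. Together with [16, Theorem 3.2], this gives a complete criterion.

**Corollary 3.3.** *Suppose that every subchannel leaving the $n$-th transmit antenna has the convex polygon $S_n$ as its prescribed spreading support. The MIMO class is identifiable if and only if either $\sum_n\mu(S_n)<1$, or $\sum_n\mu(S_n)=1$ and $S_1+\dots+S_N$ is centrally symmetric.*

For example, if $\Delta$ is a triangle of area $1/6$, then $(2\Delta,-\Delta,-\Delta)$ is identifiable and $(2\Delta,\Delta,-\Delta)$ is not.

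We do not know whether part 1 holds without convexity. We also do not treat sufficiency for receivers with different supports, and we make no attempt to control $B/A$.

Both the hypotheses and identifiability are unchanged if one $S_n$ is translated, since this amounts to a time-frequency shift of $f_n$. They are also unchanged if all $S_n$ are transformed by one element of $SL_2(\mathbb R)$, by metaplectic covariance [5, Section 9.4]. The delta trains in part 1 refer to coordinates in which some edge is vertical. In other coordinates the identifier is their image under a fractional Fourier transform.

## 4. Proof of Theorem 3.2, part 1

We first describe a set of ideal measurements that delta trains can imitate. We then tile the time axis with such measurements so that together they form an isomorphism.

**Normalization.** Let $w_n(t)$ be the height of $S_n$, a concave function on its base. Choose coordinates in which some edge is vertical. By balance, some $S_{n_L}$ has a vertical edge at the left end $t_L$ of its base, and some $S_{n_R}$ has one at the right end $t_R$. Possibly $n_L=n_R$.

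Translate the polygons so that $0$ is interior to every base, $w_n(0)>\frac23\max w_n$, and $t_L/t_R$ is rational. After an area-preserving dilation, $t_L$ and $t_R$ are integers. Fix $\rho>0$ such that $[-2\rho,2\rho]$ is interior to every base and
$$w_n\ge\tfrac23\max w_n\quad\text{on }[-2\rho,2\rho].\tag{2}$$
Let $\ell_0$ be the largest width of the polygons. Let $c_0$ be one sixth of the length of the shorter of the two distinguished edges.

**Strips and measurements.** Let $1/a$ be a large integer and put $j_0=\lfloor\rho/a\rfloor$. The *strip* $s=(n,j)$ is the part of $S_n$ over $[ja,(j+1)a)$, if this part has positive area. Write its base as $[t_s,t_s+a_s)$, and call it *full* if $a_s=a$. The two strips adjoining the distinguished edges are full, and we call them the *edge strips*. Put
$$F_s(x,u)=h_n(x+u,\,t_s+u),\qquad 0\le u<a_s.$$
The function $F_s(\cdot,u)$ ranges over the Paley–Wiener space of the section of $S_n$ at $t_s+u$.

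A *measurement occupying* $[y,y+\ell)$ is a function on that interval of the form
$$y+v\longmapsto\sum_ic_i\,h_{n_i}(y+v,\,t_i+v),$$
where each $[t_i,t_i+\ell)$ lies in the base of one strip of $S_{n_i}$. It is a *row at position* $y$ if each of these intervals is the whole base. A row thus has the form $\sum_sc_sF_s(y,u)$. It is a *pure row of* $s$ if it equals $F_s(y,u)$.

A *block* is either empty or a succession of measurements of one of the following kinds.

- **(B1)** One arbitrary measurement.
- **(B2)** Rows $\sum_nc_nF_{(n,j)}$ of full strips with a fixed $j$, where the coefficients may vary from row to row. Alternatively, pure rows of one strip of any width.
- **(B3)** A *sweep* through consecutive full strips $(n,j')$, …, $(n,j'')$. For each $j$ in turn it contains at least one pure row of $(n,j)$. If $j<j''$, these are followed by any number of *links* $cF_{(n,j)}+c'F_{(n,j+1)}$ with $cc'\ne0$.

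Blocks will be separated by a fixed succession of rows, the *guard*. The guard insulates the blocks from each other and also carries information, so no time is lost.

**Lemma 4.1.** *There is $K$, independent of $a$, and a guard consisting of pure rows of full strips, with the following properties.*

1. *Its length is at least $\ell_0$ and is bounded independently of $a$. Its first and last rows belong to the edge strips.*
2. *Each strip occurs at most $K$ times in it. Only strips $(n_L,j)$ with $j<j_0$ and $(n_R,j)$ with $j>-j_0$ occur.*
3. *Let $\mathbb R$ be tiled alternately by guards and blocks. Assume that the number of terms in a block is bounded, that all coefficients are bounded, and that the coefficients of links are bounded away from zero. Let $\Psi\mathbf H$ be the function given by these measurements. If $\Psi:\mathcal H_{\mathbf S}\to L^2(\mathbb R)$ is an isomorphism, then so is $\Phi_{\mathbf f}$ for some $\mathbf f$ as in Theorem 3.2.*

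The proof of Lemma 4.1 is given in the Appendix.

*Proof of Theorem 3.2, part 1.* We divide time into periods of length $P$ and use three kinds of measurements. *Private rows* lower the heights of individual strips. *Common rows* cancel almost all upper edges against lower edges and leave a bounded number of thin bands undetermined. *Closing measurements* sample these bands.

We choose a small $\varepsilon$, then a small $\delta$, and then let $a\to0$ along a sequence, with $Pa\to\varepsilon$. Constants in $O(\cdot)$ do not depend on $\delta$ or $a$. The symbol $o(P)$ refers to $a\to0$ with $\delta$ fixed.

**Step 1: Chains.** Cut the polygons vertically through their vertices and apply Lemma 2.1. The resulting stacks are fixed from now on. Take $\delta$ so small that every interior cut, and the interval $[-2\rho,2\rho]$, is more than $2\delta$ from the ends of the base. The *core* of $S_n$ consists of its strips at distance at least $\delta$ from both ends.

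Let $Q_1,\dots,Q_l$ be a stack of width $d$. In each $Q_k$ choose $\lfloor d/a\rfloor-2$ consecutive full strips $s(k,0),s(k,1),\dots$ that do not touch the ends of its base. The list
$$s(1,0),\dots,s(l,0),\ s(1,1),\dots,s(l,1),\ \dots$$
is a *chain*. The upper edge of each member is parallel to the lower edge of the next.

Only $O(1)$ strips have not been chosen. Each of these that is a core strip or an edge strip forms a chain by itself. The others are called *free*. The number $r$ of chains satisfies $3\le r\le r_0$, with $r_0$ independent of all parameters. Fix $\varepsilon$ so that $\varepsilon|m|<1/(200r_0)$ for the slope $m$ of every non-vertical edge.

If the strips of the chain above are placed on top of each other, the upper edge of $s(k,i+1)$ lies above that of $s(k,i)$ by an amount $d_k$. Since the slopes telescope, $d_k$ is independent of $i$ and $u$. As $a\to0$, it tends to the height of the stack, which is positive.

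Pass to a sequence $a\to0$ along which all the numbers $\varepsilon d_k/a$ converge modulo $1$. Let $W\asymp1/a$ be the sum of the heights at $u=0$ of all chained strips. For $\xi\in[0,1]$ we may choose $P=\varepsilon/a+\xi+O(a)$ with
$$PW\equiv\tfrac12\pmod 1.\tag{3}$$
We fix $\xi$ outside a countable set, so that
$$\text{every }Pd_k\text{ converges modulo }1\text{ to an irrational number.}\tag{4}$$

**Step 2: Private rows.** Private rows are pure. If $s$ has on average $\zeta_s$ private rows per period, the *reduced strip* is obtained by moving its upper and lower boundaries inward by $\zeta_s/2P$, as in Lemma 2.2. In Steps 2 and 3, heights and positions of reduced strips are measured in units of $1/P$. There are three sorts of private rows.

*Guard rows.* Each period contains $G=\lfloor c_0P/2K\rfloor$ guards. They give a strip at most $c_0P/2$ rows. By (2) and concavity, they only concern strips on which $w_n\ge4c_0$.

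*Adjusting rows.* Take $2r+1$ consecutive strips of $S_1$ at distance about $\delta/2$ from its left end. They belong to one chain. The second, fourth, … of them are called the *ports* $s_1,\dots,s_r$. In each other chain select one strip whose height $w_n$ is bounded below independently of $a$. Each of the $2r+1$ strips, and each selected strip, receives an average of $\alpha_s$ adjusting rows per period.

Translate the reduced strips of the $i$-th chain so that they lie on top of each other over $[0,a)$, with the bottom at $i/r$ when $u=0$. Modulo $1$, the positions of all boundaries depend on the private rows only through the $\alpha_s$, because the other two sorts occur an integer number of times per period. Choose the $\alpha_s\in[1,2)$ successively so that, at $u=0$ and modulo $1$:

- the port $s_i$ has bottom $(i-\frac14)/r$ and top $(i+\frac34)/r$;
- the $i$-th chain has top $(i+\frac12)/r$.

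Summing the heights of the chains and using (3) shows that $\sum\alpha_s$ is an integer. Replace the $\alpha_s$ by positive rationals with the same sum and total change less than $1/(100r)$. Each period now receives $\sum\alpha_s=O(1)$ blocks of one row each. These rows are allotted to the strips, periodically in the period index, with the averages $\alpha_s$.

*Trimming rows.* Each strip outside the core receives as many further pure rows per period as leave its minimal reduced height positive, and none if there is no such number. Its reduced height is then at most $2$. Near either end of a polygon, the full strips that receive such rows are consecutive. The trimming rows therefore fit into at most $2N$ sweeps without links and $2N$ blocks (B2).

By the choice of $\varepsilon$, the boundaries listed above stay within $1/(50r)$ of the stated values for all $u$. For a chained strip $s$ and $\omega\in\mathbb R/\mathbb Z$, let $m_s(u,\omega)$ be the number of points congruent to $\omega$ in the section at $u$ of the translated reduced strip. Each chain is a single band, so there is an integer $L$ with
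$$\sum_sm_s(u,\omega)=L+\sum_{i=1}^r\mathbf 1_{A_i(u)}(\omega),\qquad m_{s_i}(u,\omega)=\mathbf 1_{J_i(u)}(\omega).\tag{5}$$
Here $A_i(u)$ is the short arc from the bottom to the top of the $i$-th chain, and $J_i(u)$ is the arc covered by the $i$-th port. Moreover,
$$A_i(u)\subset J_i(u),\qquad J_i(u)\cap A_{i'}(u)=\emptyset\quad(i'\ne i).\tag{6}$$

**Step 3: Common rows.** We choose $L$ rows per period, specifying at first only which strips each row involves. We require the following property.

> $(*)$ For every $(u,\omega)$, each row can be assigned to a strip that it involves, so that $s$ receives exactly $m_s(u,\omega)$ rows, except that $s_i$ receives none when $\omega\in A_i(u)$.

The difficulty is that the rows must fit into few blocks.

Fix $n$, let the core be $j_-\le j\le j_+$, and write $w_j=w_n(ja)$, $b^-=w_{j_-}$ and $b^+=w_{j_+}$. Put
$$\beta_j=\begin{cases}b^-,&j<-j_0,\\ (b^-+b^+)/2,&-j_0\le j<j_0,\\ b^+,&j\ge j_0.\end{cases}$$
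With $\theta=u/a$, define
$$e_j(u)=\big\lfloor P\big((\beta_{j-1}-\beta_j)^++\theta(\beta_j-\beta_{j-1})\big)\big\rfloor,\qquad C_j(u,\omega)=\sum_{i=j_-}^j\big(m_{(n,i)}(u,\omega)-e_i(u)\big).$$
The number $e_j$ is nonnegative and vanishes unless $j=\pm j_0$. It is the capacity reserved for rows shared with other inputs.

If a section has endpoints $\alpha<\beta$, its multiplicity is $\beta-\alpha+\{\omega-\beta\}-\{\omega-\alpha\}$. The core splits into $O(1)$ runs of strips along which the upper and the lower endpoints form arithmetic progressions modulo $1$, with differences among the $Pd_k$.

By (4) and Weyl's theorem, the fractional parts contribute $o(1/a)=o(P)$ to $C_j$, uniformly in $j,u,\omega$. To see the uniformity, divide a run into segments of a large fixed length. As $a\to0$, the discrepancy of a segment tends to that of the limiting irrational progression, whatever its starting point.

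Since $w_n$ is piecewise affine, we also have
$$\sum_{i=j_-}^jP\big(w_n(ia+u)-w_n(ia)\big)=\theta P(w_j-b^-)+O(1).$$
It follows that
$$C_j=\sum_{i=j_-}^j\big(Pw_i-\zeta_{(n,i)}-P(\beta_{i-1}-\beta_i)^+\big)+\theta P(w_j-\beta_j)+o(P).\tag{7}$$

Take minima and maxima over $(u,\omega)$. The sum $(\beta_{j-1}-\beta_j)^++(\beta_j-w_j)^++(w_j-\beta_{j-1})^+$ is the diameter of the set $\{w_j,\beta_{j-1},\beta_j\}$. Hence
$$\min C_j-\max C_{j-1}\ge P\big(w_j-\operatorname{diam}\{w_j,\beta_{j-1},\beta_j\}\big)-\zeta_{(n,j)}-o(P).$$
By concavity and (2), we have $\beta_{j-1},\beta_j\le\frac32w_j$ and $|\beta_j-\beta_{j-1}|\le\frac34w_j$. The factor of $P$ is therefore at least $\min(\beta_{j-1},\beta_j,w_j/4)$.

This minimum is bounded below by a positive number depending on $\delta$, and $\zeta_{(n,j)}\le3$ if the strip does not occur in the guard. If it does occur, Lemma 4.1(2) shows that the minimum is at least $c_0$ for small $\delta$, while $\zeta_{(n,j)}\le c_0P/2+3$. In both cases, for small $a$,
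$$\max C_{j-1}<k_j:=\min C_j\qquad(j_-\le j\le j_+),\tag{8}$$
where $C_{j_--1}=0$.

Form a sweep through the core with $k_{j_+}$ rows, as follows. Rows $1,\dots,k_{j_-}$ are pure rows of the first strip. Row $k_j$ is a pure row of strip $j$. The rows strictly between $k_j$ and $k_{j+1}$ link the strips $j$ and $j+1$.

Given $(u,\omega)$, assign to strip $j$ the rows of the sweep with numbers in $(C_{j-1},C_j]$. By (8), all these rows involve strip $j$. Every row of the sweep is assigned. The capacity left unused, apart from the $e_j$, is $C_{j_+}-k_{j_+}$, which is $o(P)$ by (7).

Do this for every $n$, and write $e_{n,j}$ and $b_n^\pm$ for the quantities above. For each of $j=\pm j_0$, add a block (B2) of $\min_u\sum_ne_{n,j}(u)$ rows involving all strips $(n,j)$. These rows can be assigned within the reserved capacities. The vertical edges are balanced, so $\sum_n(b_n^+-b_n^-)=O(\delta)$. Hence only $O(\delta P)$ of the reserved capacity is unused.

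The chained strips outside the core have total capacity $O(\delta/a)=O(\delta P)$. So far we have used core strips only, and ports are not in the core. By (5) and (6), the number of rows chosen is therefore at most $L$, and it is at least $L-O(\delta P)-o(P)$. Complete it to $L$ by blocks (B1), each consisting of one row that involves all chained strips. These rows take up the remaining capacity, and $(*)$ holds.

**Step 4: Closing measurements and the timetable.** The *residual bands* are the reduced free strips and, for each $i$, the part of the reduced port $s_i$ that corresponds to the arcs $A_i(u)$.

The upper and lower boundaries of this part are translates of the top and bottom of the $i$-th chain. Inside a chain, upper and lower edges cancel in pairs. The residual bands therefore form a balanced family. They have $O(1)$ edges and heights at most $2/P$, in the original units. Cutting them at their vertices and applying Lemma 2.1 gives $O(1)$ stacks, with widths $a_k$ and heights $b_k=O(1/P)$.

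Put $\lambda_k=Pa_kb_k/2$. In period $p$, cut the interval $[p\lambda_k,(p+1)\lambda_k)$ at the multiples of $a_k$ and reduce the pieces modulo $a_k$. Adding empty pieces, we obtain exactly $q=O(1)$ subintervals of $[0,a_k)$, with $q$ independent of $p$. Reserve $2q$ successive blocks for stack $k$. The first $q$ have the lengths of these pieces. The other $q$ have the same lengths in reverse order.

The number of blocks listed for one period is $O(\delta P)+o(P)$. We fix $\delta$ so that this is less than $G$ for small $a$, and add empty blocks to reach $G$. Arrange the blocks in the same order in every period, each followed by a guard.

The measurements of one period have total length exactly $P$. Indeed, the private rows have length $\sum_s\zeta_sa_s$, and the reduced strips have total area $1-\sum_s\zeta_sa_s/P$. By (5), this area also equals $La/P+\sum_ka_kb_k$. Hence
$$\sum_s\zeta_sa_s+La+\sum_k2\lambda_k=P.$$

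We have now tiled $\mathbb R$. All rows recur at positions of period $P$, except those in the guards inside the two groups of $q$ blocks belonging to a stack. Because of the reversed order, these guards come in pairs with opposite displacements. The set $Z_s$ of positions of the private rows of $s$ is therefore admissible, with density $\zeta_s/P$. Let $\sigma_s$ be the function given by Lemma 2.2.

**Step 5: Coefficients and invertibility.** Apply Lemma 2.2 for each $s$ and $u$. The private rows map $\mathcal H_{\mathbf S}$ onto the $L^2$ space of the intervals they occupy. Their kernel $\mathcal K_1$ is parametrized isomorphically by
$$F_s(x,u)=\sigma_s(x)g_s(x,u),$$
where $g_s(\cdot,u)$ has spectrum in the section of the reduced strip. For a chained strip, let $\tilde g_s=e^{2\pi i\theta_sx}g_s$, where $\theta_s$ is the vertical translation used in Step 2.

Let the common rows have positions $pP+x_i$, $1\le i\le L$, where the $x_i$ are distinct modulo $P$. In the row at $x=pP+x_i$, give each strip $s$ that it involves the coefficient
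$$c_{i,s}\,e^{2\pi i\theta_sx}/\sigma_s(x),$$
with nonzero constants $c_{i,s}$ still to be chosen. These coefficients are bounded above and below, since $\operatorname{dist}(x,Z_s)\ge a$. For a pure row the coefficient is only a normalization and can be removed at the end. On $\mathcal K_1$, the row equals $\sum_sc_{i,s}\tilde g_s(pP+x_i,u)$.

Take Fourier series in $p$. For each $(u,\omega)$, the common rows act on the Fourier transforms of the $\tilde g_s(\cdot,u)$ at the points $(\omega+k)/P$. Up to a constant and unimodular row factors, they act by the matrix
$$\big(c_{i,s}\,e^{2\pi ikx_i/P}\big)_{i,\,(s,k)}.\tag{9}$$
Here $k$ runs through $m_s(u,\omega)$ consecutive integers, and $c_{i,s}=0$ if row $i$ does not involve $s$. Only finitely many such matrices occur.

If $\omega\in A_i(u)$, delete the column of the port $s_i$. By (5), the matrix is now square in every case. Its determinant is a nonzero polynomial in the $c_{i,s}$. Indeed, set $c_{i,s}=1$ along an assignment from $(*)$ and $c_{i,s}=0$ otherwise. The matrix then splits into Vandermonde blocks with distinct nodes. We fix nonzero $c_{i,s}$ at which none of these finitely many polynomials vanishes.

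The common rows then map $\mathcal K_1$ onto the $L^2$ space of the intervals they occupy. Let $\mathcal K_2\subset\mathcal K_1$ be their kernel. The kernel of (9) is zero outside the arcs $A_i(u)$, and on $A_i(u)$ it is parametrized by the coordinate of $s_i$. By (5) and (6), for an element of $\mathcal K_2$ the spectrum of $g_{s_i}$ lies in the residual band of that port. Consequently, the functions $g_s$ of the ports and free strips identify $\mathcal K_2$ isomorphically with the $L^2$ space of the residual bands.

Consider the $k$-th residual stack. Let its $i$-th trapezoid lie in the reduced strip $s(i)$, over $u\in[u_i,u_i+a_k)$, and let $\phi_i$ be the vertical translation that places it in the parallelogram. Put
$$R_k(\xi,v)=\sum_ie^{2\pi i\phi_i\xi}\,g_{s(i)}(\xi-u_i,\,u_i+v),\qquad 0\le v<a_k.$$
The summands have adjacent spectra, which fill an interval $I_k(v)$ of length $b_k$. Thus the $R_k$ identify $\mathcal K_2$ isomorphically with $\bigoplus_k\int^\oplus PW(I_k(v))\,dv$.

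Suppose that the block reserved for a piece $[v_0,v_0+\ell)$ begins at time $y$, and put $\xi=y-v_0$. On $\mathcal K_2$, the function $\xi+v\mapsto R_k(\xi,v)$, for $v$ in this piece, is a measurement with coefficients
$$e^{2\pi i\phi_i\xi}/\sigma_{s(i)}(\xi-u_i).$$
We use it to fill the block.

These coefficients are bounded. If $z\in Z_{s(i)}$, then the time $z+u_i+v$ lies in a pure row of $s(i)$, while $\xi+v$ lies in the block. The block is flanked by rows of the edge strips, and an edge strip is neither a port nor free. Hence $|z-(\xi-u_i)|\ge a$.

Finally, fix $k$ and $v$. For each $m\in\mathbb Z$, the function $R_k(\cdot,v)$ is sampled twice in the period $p=\lfloor(ma_k+v)/\lambda_k\rfloor$, at points $\xi_{2m}$ and $\xi_{2m+1}$. These are all its samples, and they are $\ell_0$-separated. The blocks of the stack, with their guards, occupy a time $O(1)$. Therefore
$$\xi_{2m},\ \xi_{2m+1}=\frac{2m}{b_k}-P\Big\{\frac{ma_k+v}{\lambda_k}\Big\}+c_k(v)+O(1)$$
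for a number $c_k(v)$ that is bounded in $v$.

Consider averages of the fractional part over $m_0$ consecutive values of $m$. If $a_k/\lambda_k$ is rational and $m_0$ is its denominator, these averages depend only on $v$. If it is irrational and $m_0$ is large, they are within $1/P$ of $\frac12$, uniformly in $v$.

In both cases, the averages of $\xi_i-i/b_k$ over successive groups of $2m_0$ indices are within $O(1)$ of a number depending only on $v$. Since $1/b_k\to\infty$ as $a\to0$, Theorem 2.3 applies for small $a$, uniformly in $v$. So the closing measurements map $\mathcal K_2$ isomorphically onto the $L^2$ space of the intervals they occupy.

We have shown that the private rows are surjective, the common rows are surjective on the kernel of the private rows, and the closing measurements are bijective on the kernel of both. The bounded map $\Psi$ is therefore a bijection onto $L^2(\mathbb R)$. Lemma 4.1 completes the proof. ∎

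## 5. Proof of Theorem 3.2, part 2

Suppose that $\mathbf f$ identifies $\mathcal H_{\mathbf S}$ and write $\Phi=\Phi_{\mathbf f}$. Let $b_L$ and $b_R$ be the total lengths of the vertical edges facing left and right. By rotation invariance it suffices to show that $b_L\le b_R$.

The idea is to move the supports slightly to the left. What enters through the left edges must be paid for by what leaves elsewhere, and we show that non-vertical edges contribute nothing to this.

Regard $S=\bigsqcup_nS_n$ as a subset of $N$ copies of the plane, and regard $\Phi$ as acting on spreading functions. Replacing each $H_n$ by $\pi(t,\nu)H_n$ translates the spreading functions, up to phases, and preserves the norm of the output. Hence the bounds $A,B$ hold on every translate of $S$. By a partition of unity, $\Phi$ is bounded on the $L^2$ space of every bounded set.

Let $\Omega'$ and $\Omega$ each consist of $N$ squares, with $S$ in the interior of $\Omega'$ and $\Omega'$ in the interior of $\Omega$. Let $\Gamma=\Phi^*\Phi$ on $L^2(\Omega)$. For an operator $Y$, write $Y^v=U_vYU_{-v}$, where $U_v\eta(t,\nu)=\eta(t,\nu-v)$. We have
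$$\Phi U_v=\pi(0,v)\Phi.\tag{10}$$

**Lemma 5.1.** *There is a unital $C^*$-algebra of operators on $L^2(\Omega)\oplus L^2(\mathbb R)$ that contains $\Phi$ and the projections $\mathbf 1_E$ for measurable $E\subset\Omega$, and that has a bounded positive trace $\tau$ with*
$$\tau(\mathbf 1_E)=\mu(E),\qquad\tau(I_{L^2(\mathbb R)})=1.$$
*The seminorm $\|Y\|_2=\tau(Y^*Y)^{1/2}$ satisfies $\|Y^v\|_2=\|Y\|_2$ whenever $Y$ is in the algebra and both $Y$ and $Y^v$ act within $L^2(\Omega)$.*

*Proof.* For $z=(x,\xi)$ put $e_z(t,\nu)=e^{-2\pi i(\nu x-t\xi)}$. Embed the Hilbert space isometrically in $L^2(\mathbb R^2)^{N+1}$ by $\eta_n\mapsto\langle\eta_n,e_z\rangle$ and $y\mapsto\langle y,\pi(z)g\rangle$, where $g$ is the normalized Gaussian. Let $\chi_R$ denote multiplication by the indicator function of $[0,R]^2$. Every operator $Y$ on the embedded subspace, extended by zero, satisfies $\|Y\chi_R\|_{HS}\le CR\|Y\|$.

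Those $Y$ with $\|[Y,\chi_R]\|_{HS}=o(R)$ therefore form a $C^*$-algebra. Put
$$\tau(Y)=\lim R^{-2}\operatorname{tr}(\chi_RY\chi_R),$$
with the limit taken along a free ultrafilter on $\mathbb N$. This is a bounded positive functional. It is a trace because $\operatorname{tr}(\chi_RY(1-\chi_R)Y'\chi_R)=o(R^2)$. The operator $U_v$ becomes multiplication by $e^{2\pi ivx}$, which commutes with $\chi_R$. This gives the last assertion.

An operator whose kernel is bounded by $k(z-z')$, with $k\in L^2$, satisfies the commutator condition by dominated convergence. This applies to $\mathbf 1_E$ and to $I_{L^2(\mathbb R)}$, whose kernels have diagonal values $\mu(E)$ and $1$.

It remains to treat $\Phi$. Let $\varphi\in C_c^\infty$ equal $1$ on the squares of $\Omega$, and let $H_\varphi$ have spreading function $\varphi$. In the $n$-th component,
$$\Phi(\varphi e_z)=\pi(z)y_z,\qquad y_z=H_\varphi\pi(z)^*f_n.$$
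Each operator $x^k\partial^lH_\varphi$ has a smooth spreading function supported in $\operatorname{supp}\varphi$. The upper bound for $\Phi$ thus shows that the $y_z$ are bounded in $\mathcal S(\mathbb R)$. Hence the kernel $\langle\pi(z)y_z,\pi(z')g\rangle$ decays rapidly in $|z-z'|$. The map $\Phi$ is the operator with this kernel composed with $\mathbf 1_\Omega$, so it belongs to the algebra. ∎

Call a family $(Y_\epsilon)$ of operators on $L^2(\Omega')$, belonging to this algebra, *regular* if
$$\|Y_\epsilon\|_2^2=O(\epsilon)\qquad\text{and}\qquad\lim_{v\to0}\limsup_{\epsilon\to0}\epsilon^{-1}\|Y_\epsilon^v-Y_\epsilon\|_2^2=0.$$

**Lemma 5.2.** *Let $(Y_\epsilon)$ be regular. Let $e\subset\Omega'$ be a non-vertical segment and put $V_\delta=e+\{0\}\times[-\delta,\delta]$. Then, for $X=I$ and $X=\Gamma$,*
$$\lim_{\delta\to0}\limsup_{\epsilon\to0}\epsilon^{-1}\|\mathbf 1_{V_\delta}XY_\epsilon\|_2^2=0.$$
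*Moreover, $(\mathbf 1_S\Gamma Y_\epsilon)$ is regular.*

*Proof.* By (10), for small $v$,
$$\|\mathbf 1_{V_\delta}XY_\epsilon\|_2=\|\mathbf 1_{V_\delta+(0,v)}XY_\epsilon^v\|_2\le\|\mathbf 1_{V_\delta+(0,v)}XY_\epsilon\|_2+C\|Y_\epsilon^v-Y_\epsilon\|_2.$$
Square this and average over $v=3k\delta$, $0\le k<m$. The translated sets are disjoint, so the first terms contribute $O(\epsilon/m)$. Divide by $\epsilon$ and let $\epsilon\to0$, $\delta\to0$ and $m\to\infty$, in this order.

For the second claim, write
$$(\mathbf 1_S\Gamma Y_\epsilon)^v-\mathbf 1_S\Gamma Y_\epsilon=\mathbf 1_{S+(0,v)}\Gamma(Y_\epsilon^v-Y_\epsilon)+(\mathbf 1_{S+(0,v)}-\mathbf 1_S)\Gamma Y_\epsilon.$$
The symmetric difference of $S$ and $S+(0,v)$ lies in the union of the sets $V_{|v|}$ belonging to the non-vertical edges. The first claim applies to each of them. ∎

*Proof of Theorem 3.2, part 2.* The operator $\Gamma_S=\mathbf 1_S\Gamma\mathbf 1_S$ is invertible on $L^2(S)$. The projection onto $\Phi L^2(S)$ is $\Pi=\Phi\Gamma_S^{-1}\mathbf 1_S\Phi^*$. Its trace is $\mu(S)=1$. Therefore
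$$\|I_{L^2(\mathbb R)}-\Pi\|_2=0.$$

Choose closed segments of total length $b<b_L$ in the interiors of the left-facing vertical edges, away from all vertices. Let $E$ be the union of the rectangles of width $\epsilon$ attached to them on the left, and let $S'=S-(\epsilon,0)$. For small $\epsilon$ we have $E\subset S'\setminus S$ and $\mu(E)=b\epsilon$. Put
$$K_\epsilon=\Gamma_S^{-1}\mathbf 1_S\Gamma\mathbf 1_E,\qquad Z_\epsilon=\Phi(\mathbf 1_E-K_\epsilon)=(I-\Pi)\Phi\mathbf 1_E.$$
Then $\|Z_\epsilon\|_2=0$.

The family $(\mathbf 1_E)$ is regular, because the symmetric difference of $E$ and $E+(0,v)$ has area $O(|v|\epsilon)$. The inverse $\Gamma_S^{-1}$ is a norm limit of polynomials in $\Gamma_S$, and an error $\kappa$ in norm changes $K_\epsilon$ by $O(\kappa\sqrt\epsilon)$ in $\|\cdot\|_2$. By Lemma 5.2, the family $(K_\epsilon)$ is regular.

Split $S\setminus S'$ into disjoint sets $E'$ and $V$. The set $E'$ lies within horizontal distance $\epsilon$ to the left of the right-facing vertical edges, so $\mu(E')\le b_R\epsilon$. The set $V$ lies within vertical distance $O(\epsilon)$ of the non-vertical edges, slightly prolonged. Lemma 5.2 gives $\|\mathbf 1_VK_\epsilon\|_2^2=o(\epsilon)$.

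Put $Y=\mathbf 1_{E'}K_\epsilon$. For $\eta\in L^2(E)$, the function $\eta-\mathbf 1_{S'}K_\epsilon\eta$ belongs to $L^2(S')$ and has norm at least $\|\eta\|$. Its image under $\Phi$ is $Z_\epsilon\eta+\Phi Y\eta+\Phi\mathbf 1_VK_\epsilon\eta$. The lower bound on $S'$ now gives
$$\mathbf 1_E\le C(Y^*Y+D),\qquad D\ge0,\qquad\tau(D)=o(\epsilon),$$
with $C$ independent of $\epsilon$.

For $m>0$ let $W=(\mathbf 1_E+mY^*Y)^{-1}$ on $L^2(E)$. Multiplying the last inequality by $W^{1/2}$ on both sides yields $\tau(W)\le Cb\epsilon/m+o(\epsilon)$. On the other hand,
$$\tau(\mathbf 1_E-W)=\tau(mYWY^*)\le\tau(\mathbf 1_{E'})\le b_R\epsilon.$$
Adding these bounds and letting $\epsilon\to0$ gives $b\le b_R+Cb/m$. Let $m\to\infty$ and $b\to b_L$. We obtain $b_L\le b_R$. ∎

## 6. Appendix

*Proof of Lemma 4.1.* A pulse $\delta_z$ sent through $H_n$ produces the output $h_n(x,x-z)$. This output is supported on the translate by $z$ of the base of $S_n$. Consider a family of pulses with bounded weights and a bounded number of pulses in each unit interval. By the Plancherel–Pólya inequality, it defines a bounded map $\mathcal H_{\mathbf S}\to L^2(\mathbb R)$, even if all terms are replaced by their absolute values.

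Let $0<\kappa<1$, and let $D_\kappa$ be the automorphism of $\mathcal H_{\mathbf S}$ that multiplies $h_n$ by $\kappa^{j^2}$ on the strip $(n,j)$. We give each pulse a weight $c\kappa^v$ with an integer *exponent* $v$. Seen through strip $j$, the pulse enters $\Phi_{\mathbf f}D_\kappa$ with the power $\kappa^{v+j^2}$. We arrange that, on the interval of each measurement, the terms of lowest order form a multiple of that measurement.

For pulses on a grid of step $a$, we translate the time axis so that they lie at points $ka$. On the cell $[ia,(i+1)a)$, pulse $k$ is then seen through strip $i-k$.

*The guard.* Choose an odd integer $d$ with $\rho/2\le da\le\rho$, and put $K=2\lceil2\ell_0/\rho\rceil$. Send $K$ pulses with spacing $da$ and equal weights $\kappa^{-\Lambda}$. The first half go to input $n_L$ and the second half to input $n_R$.

If $z'$ and $z''$ are the first and last of these pulses, all their outputs lie in $[z'+t_L,z''+t_R]$. This is the guard interval. On each of its cells, the pulse with least $|i-k|$ gives the lowest order, and it is unique because $d$ is odd. Each cell therefore carries a pure row. Properties 1 and 2 follow.

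*Blocks (B1).* For each term, send a pulse at $y-t_i$ to input $n_i$, with weight $c_i\kappa^{-j^2}$, where $j$ is the index of the strip concerned. On $[y,y+\ell)$ this gives the measurement exactly.

*Blocks (B2).* For full strips, send pulses at consecutive grid points, with exponents $2jk$ and the prescribed coefficients. On cell $i$, the order $2jk+(i-k)^2$ has its unique minimum at $i-k=j$.

For a strip of width $a_s<a$ at the right end of a polygon, use pulses with spacing $a_s$, whose exponents increase at each step by more than $\max j^2$. On the row belonging to a given pulse, earlier pulses have no output and later pulses have higher order. At a left end, use decreasing exponents.

*Blocks (B3).* Suppose that the sweep has $o_j$ pure rows of strip $j$ and $q_j$ links from $j$ to $j+1$. Let $\lambda(1)\le\dots\le\lambda(m)$ be the sequence in which $2j$ occurs $o_j-1$ times and $2j+1$ occurs $q_j$ times. Send pulses $k=0,\dots,m$ with weights $c_k\kappa^{v(k)}$, where $v(0)=0$ and $v(k)-v(k-1)=\lambda(k)$.

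On cell $i$, the order of pulse $k$ minus that of pulse $k-1$ is $\lambda(k)-2(i-k)-1$. This is strictly increasing in $k$. Put $\lambda(0)=-\infty$ and $\lambda(m+1)=\infty$. Then on cell $k+j$:

- pulse $k$ alone has the lowest order exactly when $\lambda(k)\le2j\le\lambda(k+1)$, which happens for $o_j$ values of $k$;
- pulses $k$ and $k-1$ share the lowest order exactly when $\lambda(k)=2j+1$, and they give the link $c_kF_{(n,j)}+c_{k-1}F_{(n,j+1)}$.

So the cells $j',\dots,m+j''$ carry the rows of the sweep in the right order. Take $c_0=1$. Let $c_k/c_{k-1}$ be the prescribed ratio when $\lambda(k)$ is odd, and $1$ otherwise. The $c_k$ are bounded above and below.

*Conclusion.* The output of each pulse of a block meets that block and has length at most $\ell_0$. It therefore reaches only the block and the two adjacent guards. The output of a guard pulse does not leave its guard. The exponents used in blocks are bounded, so we can choose $\Lambda$ such that the guard pulses have the lowest order throughout each guard. Consequently,
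$$\Phi_{\mathbf f}D_\kappa=M_\kappa(\Psi+E_\kappa),\qquad\|E_\kappa\|=O(\kappa),$$
where $M_\kappa$ is multiplication by a function that, for fixed $\kappa$, is bounded above and below. For small $\kappa$, the map $\Phi_{\mathbf f}$ is an isomorphism. ∎

## References

1. S. A. Avdonin, On the question of Riesz bases of exponential functions in $L^2$, *Vestnik Leningrad. Univ.* 13 (1974), 5–12.
2. P. A. Bello, Measurement of random time-variant linear channels, *IEEE Trans. Inform. Theory* 15 (1969), 469–475.
3. U. Bolle, On multiple tiles in $E^2$, in *Intuitive Geometry*, Colloq. Math. Soc. János Bolyai 63 (1994), 39–43.
4. A. Debernardi and N. Lev, Riesz bases of exponentials for convex polytopes with symmetric faces, *J. Eur. Math. Soc.* 24 (2022); arXiv:1907.04561.
5. K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.
6. H. Hadwiger and P. Glur, Zerlegungsgleichheit ebener Polygone, *Elem. Math.* 6 (1951), 97–106.
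7. T. Kailath, Measurements on time-variant communication channels, *IRE Trans. Inform. Theory* 8 (1962), 229–236.
8. W. Kozek and G. E. Pfander, Identification of operators with bandlimited symbols, *SIAM J. Math. Anal.* 37 (2006), 867–888.
9. G. Kozma and S. Nitzan, Combining Riesz bases, *Invent. Math.* 199 (2015), 267–285.
10. J. Lawrence, G. E. Pfander and D. Walnut, Linear independence of Gabor systems in finite dimensional vector spaces, *J. Fourier Anal. Appl.* 11 (2005), 715–726.
11. B. Ya. Levin, *Lectures on Entire Functions*, American Mathematical Society, 1996.
12. A. M. Lindner, On lower bounds of exponential frames, *J. Fourier Anal. Appl.* 5 (1999), 185–192.
13. Yu. I. Lyubarskii and A. Rashkovskii, Complete interpolating sequences for Fourier transforms supported by convex symmetric polygons, *Ark. Mat.* 38 (2000), 139–170.
14. R. D. Malikiosis, A note on Gabor frames in finite dimensions, *Appl. Comput. Harmon. Anal.* 38 (2015), 318–330.
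15. J. Ortega-Cerdà, There are no Riesz bases of exponentials in balls and triangles, arXiv:2609.18426.
16. G. E. Pfander, Measurement of time-varying Multiple-Input Multiple-Output channels, *Appl. Comput. Harmon. Anal.* 24 (2008); arXiv:0705.1914.
17. G. E. Pfander and D. Walnut, Measurement of time-variant linear channels, *IEEE Trans. Inform. Theory* 52 (2006), 4808–4820.
18. G. E. Pfander and D. Walnut, Sampling and reconstruction of operators, *IEEE Trans. Inform. Theory* 62 (2016); arXiv:1503.00628.
19. Z. Wan, Sets with no Riesz bases of exponentials, arXiv:2609.16674.
20. Exponential Riesz bases on convex bodies and cylinders, preprint, arXiv:2612.33279.
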